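\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\SM}{\mathcal{S}(M)}
\newcommand{\SF}{\mathcal{S}^f(M)}
\newcommand{\SZ}{\mathrm{Sz}(M)}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}

\title{Weak coherence of subset and Szendrei expansions}
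\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subset expansion $\SM$ of a monoid $M$ is the semidirect product of its power set, under union, by $M$. Gould and Johnson gave a sufficient condition for $\SM$ to be finitely right equated. They asked for a characterisation, and whether it would force a bound on the lengths of the sequences needed to generate right annihilator congruences. We give a characterisation for arbitrary $M$, and so determine exactly when $\SM$ is weakly right coherent. No bound is forced, even for commutative $M$, and we determine when one exists. On the left we show that their criterion reduces to a classical one: $\SM$ is weakly left coherent if and only if $M$ satisfies condition (L).

We also answer their second question for the finite subset expansion and the Szendrei expansion. For each of these we characterise conditions (R) and (L) and, on both sides, the ideal Howson property, the finitely equated property and weak coherence.
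\end{abstract}

\maketitle

\section{Introduction}

Several of the standard expansions of a monoid $M$, including those of Birget and Rhodes \cite{BR84} and Szendrei \cite{Sz89}, consist of pairs $(A,a)$ with $A\subseteq M$ and $a\in M$, multiplied by the rule
\[(A,a)(B,b)=(A\cup aB,ab).\]
Allowing all such pairs gives the \emph{subset expansion} $\SM$. Requiring $A$ to be finite gives the \emph{finite subset expansion} $\SF$, and requiring in addition that $1,a\in A$ gives the \emph{Szendrei expansion} $\SZ$.

Gould and Johnson asked in \cite[Question 8.6]{GJ1} when $\SM$ is weakly left or right coherent, and took up the problem in \cite{GJ}. By \cite{G}, a monoid is weakly right coherent precisely when it is both right ideal Howson and finitely right equated, so there are four properties to consider. Three of them are characterised in \cite{GJ}. For the fourth, \cite[Theorem 4.21]{GJ} shows that $\SM$ is finitely right equated provided that, for each $a\in M$, all pairs in the right annihilator congruence $\br(a)$ are connected by sequences with one fixed skeleton. This condition is not necessary: it fails for the finite monoid $\{1,a,0\}$ with $a^2=0$. Question 4.28 of \cite{GJ} asks for an exact condition, and whether that condition bounds the lengths of the sequences required. Question 4.29 asks about the corresponding finitary conditions for smaller expansions, naming $\SF$ and $\SZ$.

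Our main result, Theorem~\ref{thm:fre}, supplies the exact condition. A fixed skeleton is needed on all but finitely many classes of $\br(a)$. On the remaining classes, which may be infinite, a weaker and non-uniform requirement takes its place. In addition, $\br(a)$ must be generated by finitely many pairs $(p,q)$ with $aM\setminus apM$ finite. The exceptional classes can require sequences of unbounded length, even when $\SM$ is weakly right coherent and sequences of length two suffice in $M$. Theorem~\ref{thm:bounded} says exactly when there is a bound.

The criterion for weak left coherence in \cite[Corollary 4.16]{GJ} has two parts, one of which quantifies over all pairs of subsets of $M$. Both follow from condition (L), which arose in the study of axiomatisable classes of acts \cite{Go87,GHS}. We prove that together they are equivalent to it (Theorem~\ref{thm:wlc}). Thus $\SM$ and $\SF$ are weakly left coherent for the same monoids $M$. The corresponding statement on the right is false.

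Section 2 fixes terminology, and Section 3 relates sequences in the three expansions to sequences in $M$. In Section 4 we treat conditions (R) and (L) (Subsection~\ref{sub:RL}, which is not used later), the ideal Howson properties (Subsection~\ref{sub:howson}), and the finitely equated conditions and weak coherence (Subsections~\ref{sub:left} and~\ref{sub:right}). Subsection~\ref{sub:length} deals with lengths of sequences and shows that none of the conditions in our main result can be omitted.

\section{Preliminaries}

Throughout, $M$ is a monoid with identity $1$, and $a^{-1}A=\{u\in M:au\in A\}$ for $a\in M$ and $A\subseteq M$. We regard the empty set as a finitely generated ideal or subact. Left-right duals of definitions are left implicit. For background on acts see \cite{KKM}.

\subsection{Right congruences and skeletons}

Generating sets of one-sided congruences are always taken to be symmetric. The right congruence generated by $X\subseteq M\times M$ relates $u$ to $v$ exactly when there is an \emph{$X$-sequence}
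\begin{equation}\label{eq:seq}
u=p_1t_1,\quad q_1t_1=p_2t_2,\quad\ldots,\quad q_nt_n=v
\end{equation}
with $(p_i,q_i)\in X$ and $t_i\in M$. Its \emph{length} is $n$, and $n=0$ means $u=v$. A right congruence is \emph{boundedly generated} if it has a finite generating set $X$ for which $X$-sequences of bounded length suffice. For the universal right congruence this is pseudo-finiteness, as in \cite{GMQR}.

\begin{definition}(Total and reflexive skeletons)
A \emph{skeleton over $X$} is a finite, possibly empty, sequence $\sigma=(p_1,q_1,\ldots,p_n,q_n)$ with each $(p_i,q_i)\in X$. It \emph{joins $u$ to $v$} if \eqref{eq:seq} holds for some $t_1,\ldots,t_n\in M$, and $R_\sigma$ denotes the set of such pairs $(u,v)$. We call $\sigma$ \emph{total} if it joins $1$ to some element, and \emph{reflexive} if it joins $1$ to $1$.
\end{definition}

\begin{remark}\label{rem:skel}
We use the following facts freely.
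\begin{enumerate}
\item The relation $R_\sigma$ is closed under co-ordinatewise right multiplication. So $\sigma$ is total exactly when $R_\sigma$ has domain $M$, and reflexive exactly when $R_\sigma$ is reflexive.
\item Concatenation $\sigma\tau$ and reversal $\sigma^{-1}$ correspond to composition and inversion of relations. If $\sigma$ is total then $\sigma\sigma^{-1}$ is reflexive. If $\sigma$ and $\tau$ are reflexive then $R_\sigma\cup R_\tau\subseteq R_{\sigma\tau}$.
\item If the pairs of $\sigma$ lie in the right congruence generated by $X$, then $R_\sigma\subseteq R_\tau$ for some skeleton $\tau$ over $X$. To obtain $\tau$, replace each $(p_i,q_i)$ by a skeleton over $X$ joining $p_i$ to $q_i$. In particular, being boundedly generated does not depend on the finite generating set chosen.
\end{enumerate}
\end{remark}

\subsection{The finitary conditions}

For $a,b\in M$ put
\[\bR(a,b)=\{(u,v):au=bv\},\quad \bL(a,b)=\{(x,y):xa=yb\},\quad \be(a,b)=\{x:xa=xb\}.\]
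These are a right subact of $M\times M$, a left subact of $M\times M$ and a left ideal of $M$. Conditions (R), (L) and (l), respectively, say that they are finitely generated for all $a,b$. The \emph{annihilator congruences} of $a$ are $\br(a)=\bR(a,a)$ and $\bl(a)=\bL(a,a)$.

The monoid $M$ is \emph{finitely right equated} if each $\br(a)$ is finitely generated as a right congruence, and \emph{right ideal Howson} if each right ideal $aM\cap bM$ is finitely generated. It is \emph{weakly right coherent} if its finitely generated right ideals are finitely presented as right acts.

\begin{theorem}\cite[Corollary 3.3]{G}\label{thm:G}
Weak right coherence of a monoid is equivalent to its being both right ideal Howson and finitely right equated. The dual holds on the left.
\end{theorem}

\section{Properties of the three expansions}

The following conventions allow us to handle the expansions together.

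\begin{nota}
Let $S$ be one of $\SM$, $\SF$ and $\SZ$. Put $O=\emptyset$ in the first two cases and $O=\{1\}$ in the third, so that $(O,1)$ is the identity of $S$. If $S=\SM$ every set is \emph{admissible}; otherwise the admissible sets are the finite ones. For admissible $U\subseteq M$ and $u\in M$ put
\[[U,u]=(U\cup O\cup uO,u)\in S.\]
Thus $[U,u]=(U,u)$ whenever $(U,u)\in S$, and $[P,p][T,t]=[P\cup pO\cup pT,pt]$. In particular,
\[[P,1][T,t]=[P\cup T,t]\quad\text{and}\quad [P,p][T,1]=[P\cup pT,p].\]
For $a\in M$ we define a right congruence on $S$ by
\[\rho_a=\{((U,u),(V,v))\in S\times S: aU=aV,\ au=av\}.\]
Note that $\rho_a=\br([\emptyset,a])$, except possibly when $S=\SZ$ and $1\in aM$.
\end{nota}

Our first lemma adapts \cite[Proposition 4.26]{GJ}.

\begin{lemma}\label{lem:reduce}
Let $(A,a)\in S$. If $\rho_a$ is finitely (respectively, boundedly) generated, then so is $\br((A,a))$.
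\end{lemma}

\begin{proof}
Choose an admissible $B$ with $aB=A\cap aM$. Then $\br((A,a))$ contains both $\rho_a$ and the pair $([\emptyset,1],[B,1])$. Let $((U,u),(V,v))\in\br((A,a))$. The extra pair connects $(U,u)$ to $(B\cup U,u)$, and $(V,v)$ to $(B\cup V,v)$, in one step each. The resulting elements are $\rho_a$-related, because $a(B\cup U)=(A\cup aU)\cap aM=a(B\cup V)$.
\end{proof}

Part (2) of the next lemma is the device used to prove \cite[Theorem 4.21]{GJ}, with a set $F$ carried along.

\begin{lemma}\label{lem:lift}
Let $\sigma=(p_1,q_1,\ldots,p_n,q_n)$ be a skeleton over $X\subseteq M\times M$.
\begin{enumerate}
\item Suppose that subsets of $M$ satisfy
\begin{equation}\label{eq:sets}
U=p_1T_1,\quad q_1T_1=p_2T_2,\quad\ldots,\quad q_nT_n=V.
\end{equation}
Then $R_\sigma\cap(U\times V)$ has projections $U$ and $V$.
\item Let $F$ be admissible and let $\sim$ be an equivalence on $S$ such that
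\begin{equation}\label{eq:move}
[F\cup pT,pt]\sim[F\cup qT,qt]
\end{equation}
for all $(p,q)\in X$, $t\in M$ and admissible $T$. If $(u,v)\in R_\sigma$, and $H\subseteq R_\sigma$ is admissible with projections $U$ and $V$, then $[F\cup U,u]\sim[F\cup V,v]$ by $n$ applications of \eqref{eq:move}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), follow an element of $U$ forwards, or an element of $V$ backwards, through \eqref{eq:sets}. For (2), choose multipliers $t_i$ as in \eqref{eq:seq} for $(u,v)$, and multipliers $t_i(h)$ for each $h\in H$. The sets $T_i=\{t_i(h):h\in H\}$ are admissible and satisfy \eqref{eq:sets}. Apply \eqref{eq:move} with $(p_i,q_i)$, $T_i$ and $t_i$ for $i=1,\ldots,n$.
\end{proof}

\section{Finitary conditions}

\subsection{Conditions (R) and (L)}\label{sub:RL}

By \cite[Proposition 4.1]{GJ}, either condition holds in $\SM$ exactly when $M$ is finite. The smaller expansions show more variety.

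\begin{theorem}\label{thm:R}
The monoid $\SZ$ satisfies \textnormal{(R)} if and only if $M$ is finite. The monoid $\SF$ satisfies \textnormal{(R)} if and only if, for all $a,b\in M$, the set $a^{-1}\{b\}$ is finite and $\bR(a,b)$ is generated by finitely many pairs $(p,q)$ with $\bR(a,b)\setminus(p,q)M$ finite.
\end{theorem}

\begin{proof}
Suppose that $S\in\{\SF,\SZ\}$ satisfies (R). Put $s=(\{1,a,b\},a)$. If $au=b$ then $([\{u\},1],[\emptyset,1])$ lies in $\bR(s,s)$, so equals $((P,p),(Q,q))(T,t)$ for one of finitely many generators. Now $Q\cup qT=O$ forces $T=O$, whence $u\in P$. So $a^{-1}\{b\}$ is finite.

Let $S=\SZ$ and $b\neq1$. For each $v\in M$ the pair $([\emptyset,bv],[\emptyset,v])$ lies in $\bR([\{b\},1],[\emptyset,b])$. If it is a multiple of the generator $((P,p),(Q,q))$, then $p=bq$, $p\in\{1,bv\}$ and $q\in\{1,v\}$. Hence $v=q$ or $bv=b$. This leaves finitely many possibilities for $v$, so $M$ is finite. The converse is clear.

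Let $S=\SF$, and let finitely many pairs $((P_j,p_j),(Q_j,q_j))$ generate $\bR((\emptyset,a),(\emptyset,b))$. Call $j$ \emph{bad} if $\bR(a,b)\setminus(p_j,q_j)M$ is infinite. The map $(u,v)\mapsto au$ is finite-to-one on $\bR(a,b)$. So for the bad $j$ we can choose $(u_j,v_j)\in\bR(a,b)\setminus(p_j,q_j)M$ with $u_j\notin P_j$ and with the $au_j$ distinct. Let $U$ consist of the $u_j$ and $V$ of the $v_j$. For any $(u,v)\in\bR(a,b)$ we may write
\[((U,u),(V,v))=((P_j,p_j),(Q_j,q_j))(T,t).\]
If $j$ were bad, then $u_j=p_jm$ for some $m\in T$. As $q_jm\in V$ and $bq_jm=au_j$, we would have $q_jm=v_j$, contrary to our choice. So the $(p_j,q_j)$ with $j$ not bad generate $\bR(a,b)$.

Conversely, assume the stated conditions, and let $((U,u),(V,v))\in\bR((A,a),(B,b))$ in $\SF$. Write $(u,v)=(p,q)t$ with $(p,q)$ one of the given generators, and put
\[F=A\cup B\cup\{ax:(x,y)\in\bR(a,b)\setminus(p,q)M\},\quad P=U\cap a^{-1}F,\quad Q=V\cap b^{-1}F.\]
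There are finitely many possibilities for $((P,p),(Q,q))$. Intersecting $A\cup aU=B\cup bV$ with $F$ and with its complement gives $A\cup aP=B\cup bQ$ and $a(U\setminus P)=b(V\setminus Q)$. Thus $((P,p),(Q,q))\in\bR((A,a),(B,b))$, and the set $\bR(a,b)\cap((U\setminus P)\times(V\setminus Q))$ has projections $U\setminus P$ and $V\setminus Q$. By the choice of $F$ this set is $(p,q)T$ for some finite $T$. Therefore $((U,u),(V,v))=((P,p),(Q,q))(T,t)$.
\end{proof}

\begin{theorem}\label{thm:L}
The monoid $\SF$ satisfies \textnormal{(L)} if and only if $M$ satisfies \textnormal{(L)} and \textnormal{(l)}. The monoid $\SZ$ satisfies \textnormal{(L)} if and only if, for all $a,b\in M$:
\begin{enumerate}
\item there is a finite $X\subseteq\bL(a,b)$ such that each $(x,y)\in\bL(a,b)$ lies in $\{1,x,y\}X$;
\item there is a finite $E\subseteq\be(a,b)$ such that each $x\in\be(a,b)$ with $xa\notin\{1,x\}$ lies in $\{1,x\}E$;
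\item only finitely many $x\in M$ satisfy $xab=x\neq xa$.
\end{enumerate}
\end{theorem}

\begin{proof}
For necessity we write suitable pairs as $(T,t)((P,p),(Q,q))$, with the second factor taken from a finite generating set. In $\SF$, projecting $\bL((\emptyset,a),(\emptyset,b))$ onto second co-ordinates gives (L) for $M$. If $xa=xb$, then
\[([\emptyset,x],[\emptyset,x])\in\bL([\{a\},1],[\{b\},1]),\]
and we obtain $p=q$, $x=tp$ and $P\cup\{pa\}=Q\cup\{pb\}$. In $\SF$ we must have $P=Q=\emptyset$, so $pa=pb$ and (l) follows. In $\SZ$ we have $t\in tQ\subseteq\{1,x\}$. So if $xa\notin\{1,x\}$ then $pa\notin Q$, whence $pa=pb$. This gives (2).

For (1), use $((\{1,x,y\},x),(\{1,x,y\},y))\in\bL([\emptyset,a],[\emptyset,b])$ and the fact that $t\in T$. For (3), if $xab=x\neq xa$ then $([\emptyset,x],[\emptyset,xa])\in\bL([\emptyset,a],[\{b\},1])$. Here $t\in\{1,x\}\cap\{1,xa\}=\{1\}$, so $x=p$.

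For sufficiency let $\xi=((U,x),(V,y))\in L=\bL((A,a),(B,b))$. Call $(p,q)\in\bL(a,b)$ \emph{suitable} for $\xi$ if $(x,y)=t(p,q)$ for some $t$ with $tO\subseteq U\cap V$, and
\begin{equation}\label{eq:suitable}
x\alpha=y\beta\notin U\cap V\ \Longrightarrow\ p\alpha=q\beta\qquad(\alpha\in A,\ \beta\in B).
\end{equation}
In that case put $W=O\cup pA\cup qB$, $P=W\cap t^{-1}U$ and $Q=W\cap t^{-1}V$. Then $(P,p)$, $(Q,q)$ and $(U\cap V,t)$ lie in $S$. From $U\cup xA=V\cup yB$ and \eqref{eq:suitable} we get $P\cup pA=W=Q\cup qB$, so $((P,p),(Q,q))\in L$. Also $U\setminus V$ and $V\setminus U$ lie in $tW$, so $\xi=(U\cap V,t)((P,p),(Q,q))$. As $W$ is finite, it is enough to find a finite set containing a suitable pair for every $\xi$. Since $(x,y)$ is itself suitable, we may disregard finitely many values of $(x,y)$.

In $\SF$, start from $(x,y)=t(p,q)$ with $(p,q)$ in a finite generating set of $\bL(a,b)$. If \eqref{eq:suitable} fails at $(\alpha,\beta)$, then $t=t'r$ with $r$ in a fixed finite generating set of $\be(p\alpha,q\beta)$. Replace $t,p,q$ by $t',rp,rq$. This repairs the failure and creates no new one. After at most $|A||B|$ replacements, each with finitely many options, the pair is suitable.

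In $\SZ$, by (1) and symmetry we may assume $(x,y)=x(p,q)$ with $(p,q)\in X$. If $x\notin V$, then $x=xq\beta\neq xq$ for some $\beta\in B$, which by (3) concerns finitely many $(x,y)$. So assume $x\in U\cap V$, and make the same replacements keeping $t=x$. At each stage, (2) for $p\alpha,q\beta$ either gives $x=xr$ with $r\in E$, as required, or confines $x$, and with it $y=xq$, to a finite set.
\end{proof}

\subsection{The ideal Howson properties}\label{sub:howson}

Following \cite{GJ}, call $M$ \emph{strongly right ideal Howson} if each $I=aM\cap bM$ is a finite union of principal right ideals $cM$ with $I\setminus cM$ finite. This certainly holds if every non-empty such $I$ is principal. By \cite[Theorem 4.6]{GJ}, it is equivalent to $\SM$ being right ideal Howson. The generating sets used there serve for $\SF$ too.

\begin{theorem}\label{thm:rih}
The monoid $\SF$ is right ideal Howson if and only if $M$ is strongly right ideal Howson. The monoid $\SZ$ is right ideal Howson if and only if any two principal right ideals of $M$ are comparable or have finite intersection.
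\end{theorem}

\begin{proof}
In both cases $(A,a)S=\{(D,d)\in S:A\subseteq D\subseteq A\cup aM,\ d\in aM\}$. Put $I=aM\cap bM$ and $E=A\cup B$. If $J=(A,a)S\cap(B,b)S$ is non-empty, or if $A=B$, it follows that
\[J=\{(D,d)\in S:E\subseteq D\subseteq E\cup I,\ d\in I\}.\]

Let $S=\SF$. If $I=c_1M\cup\dots\cup c_nM$ with each $I\setminus c_iM$ finite, then the elements $(E\cup F,c_i)$ with $F\subseteq I\setminus c_iM$ generate $J$. Conversely, take $A=B=\emptyset$ and a finite generating set of $J$. Choose a finite $G\subseteq I$ such that $G\not\subseteq C\cup cM$ for each generator $(C,c)$ with $I\setminus cM$ infinite. For $d\in I$, the element $(G,d)$ is a multiple of one of the other generators. So $d\in cM$ for a generator $(C,c)$ with $I\setminus cM$ finite.

Let $S=\SZ$. If $I$ is finite then so is $J$, and if $I=aM$ then a non-empty $J$ equals $(E,a)S$; similarly if $I=bM$. Conversely, suppose that $aM$ and $bM$ are incomparable, and take $A=B=\{1,a,b\}$, so that $E\cap I=\emptyset$. If $d\in I$ and $(E\cup\{d\},d)$ is a multiple of $(C,c)\in J$, then $c\in(E\cup\{d\})\cap I=\{d\}$. So $I$ is finite if $J$ is finitely generated.
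\end{proof}

\begin{definition}(Co-ordinate systems)\label{def:coord}
Given $(A,a),(B,b)\in S$, put
\[W(x,y)=O\cup xA\cup yB.\]
A \emph{co-ordinate system} for these two elements is a finite $X\subseteq\bL(a,b)$ such that for each $(x,y)\in\bL(a,b)$ there are $(p,q)\in X$ and $t\in M$ with $tpa=xa$ and $tW(p,q)\subseteq W(x,y)$.
\end{definition}

For $S=\SM$ this definition and the next result are \cite[Definition 4.7 and Theorem 4.12]{GJ}. The argument extends to the other two expansions.

\begin{proposition}\label{prop:lih}
The monoid $S$ is left ideal Howson if and only if every two of its elements have a co-ordinate system.
\end{proposition}

\begin{proof}
An element $(F,f)$ of $S$ lies in $S(A,a)$ exactly when $f=xa$ and $xA\subseteq F$ for some $x$. Hence $S(A,a)\cap S(B,b)$ is generated by the elements $g(x,y)=(W(x,y),xa)$ with $(x,y)\in\bL(a,b)$, and it is finitely generated exactly when finitely many of these suffice. If $g(x,y)=(T,t)g(p,q)$, then $tpa=xa$ and $tW(p,q)\subseteq W(x,y)$. Conversely, if $t$ has these properties then $(W(x,y),t)\in S$ and $g(x,y)=(W(x,y),t)g(p,q)$.
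\end{proof}

\subsection{The finitely left equated condition}\label{sub:left}

We first extend \cite[Theorem 4.15]{GJ}, which is the last assertion below for $\SM$, by the method used there. Here $W(x,y)=O\cup xA\cup yA$.

\begin{proposition}\label{prop:fle}
The monoid $S$ is finitely left equated if and only if for each $(A,a)\in S$ there is a finite symmetric $X\subseteq\bl(a)$ such that each $(x,y)\in\bl(a)$ is connected by a sequence
\[x=t_1p_1,\quad t_1q_1=t_2p_2,\quad\ldots,\quad t_nq_n=y\]
with $(p_i,q_i)\in X$ and $t_iW(p_i,q_i)\subseteq W(x,y)$ for all $i$. For $S=\SM$ or $\SF$, this holds if and only if each $\bl(a)$ is finitely generated as a left act.
\end{proposition}

\begin{proof}
Given a finite generating set of $\bl((A,a))$, let $X$ be its projection onto second co-ordinates. For $(x,y)\in\bl(a)$ take a sequence from $(W(x,y),x)$ to $(W(x,y),y)$. At a step from $(T,t)(P,p)$ to $(T,t)(Q,q)$ we have
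\[T\cup tP\cup tpA=W(x,y)=T\cup tQ\cup tqA.\]
Since $tO\subseteq T$, this gives $tW(p,q)\subseteq W(x,y)$.

Conversely, given $X$, take the pair $((O,1),(A,1))$ and the pairs $((W(p,q),p),(W(p,q),q))$ with $(p,q)\in X$. They all lie in $\bl((A,a))$. Suppose that $(U,x)(A,a)=(V,y)(A,a)=(F,xa)$. The first pair connects $(U,x)$ to $(F,x)$ and $(V,y)$ to $(F,y)$. As $W(x,y)\subseteq F$, the other pairs connect $(F,x)$ to $(F,y)$, with multipliers $(F,t_i)\in S$.

Finally let $O=\emptyset$. If $X$ generates the act $\bl(a)$, then sequences of length one will do for every $A$. In the other direction take $A=\{1\}$. All terms of the sequence then lie in $\{x,y\}$, so if $x\neq y$ some step gives $(x,y)=t_i(p_i,q_i)$. Thus $X\cup\{(1,1)\}$ generates the act $\bl(a)$.
\end{proof}

The existence of co-ordinate systems does not by itself imply (L) \cite[Example 4.11]{GJ}. In combination with the condition just obtained, it does.

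\begin{theorem}\label{thm:wlc}
For any monoid $M$ the following are equivalent:
\begin{enumerate}
\item $\SM$ is weakly left coherent;
\item $\SF$ is weakly left coherent;
\item $M$ satisfies condition \textnormal{(L)}.
\end{enumerate}
\end{theorem}

\begin{proof}
When $O=\emptyset$, a finite generating set of $\bL(a,b)$ is a co-ordinate system for any $(A,a)$ and $(B,b)$. So (3) implies (1) and (2), by Theorem~\ref{thm:G} and Propositions~\ref{prop:lih} and~\ref{prop:fle}.

Assume (1) or (2). By the same results, for all $a,b\in M$ there is a co-ordinate system $X(a,b)$ for $(\{1\},a)$ and $(\{1\},b)$, and there is a finite generating set $X(a)$ of the act $\bl(a)$. Fix $a,b$ and put $Z=X(a,b)\cup X(a)\cup X(b)$. We claim that $\bL(a,b)$ is generated by its finite subset
\[\{(mc,nd):(c,d)\in Z,\ (m,n)\in X(ca,db)\}.\]

Let $xa=yb$. There are $(p,q)\in X(a,b)$ and $t\in M$ with $xa=tpa=tqb=yb$ and $\{tp,tq\}\subseteq\{x,y\}$. If $tp=y$ then $(x,y)\in\bl(a)$. If $tq=x$ then $(x,y)\in\bl(b)$. Otherwise $(x,y)=t(p,q)$. In every case $(x,y)=s(c,d)$ for some $s\in M$ and $(c,d)\in Z$, although $(c,d)$ need not lie in $\bL(a,b)$.

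Now $sca=sdb$, that is, $(s,s)\in\bL(ca,db)$. Hence there are $(m,n)\in X(ca,db)$ and $r\in M$ with $\{rm,rn\}\subseteq\{s\}$. Therefore $(x,y)=(sc,sd)=r(mc,nd)$, as claimed.
\end{proof}

\subsection{The finitely right equated condition}\label{sub:right}

For $a\in M$, an \emph{$a$-skeleton} is a skeleton over $\br(a)$. Such a skeleton can only join elements of the same $\br(a)$-class. The class of $1$ is the submonoid $K_a=\{k\in M:ak=a\}$, and an $a$-skeleton is \emph{stable} if all its entries lie in $K_a$.

\begin{definition}(Conditions on an element)\label{def:E}
We consider the following conditions on $a\in M$.
\begin{itemize}[leftmargin=3.5em]
\item[(E1)] The right congruence $\br(a)$ is generated by finitely many pairs $(p,q)$ for which $aM\setminus apM$ is finite.
\item[(E2)] Each $\br(a)$-class has a finite subset $D$ such that every element of the class is joined to an element of $D$ by a total $a$-skeleton.
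\item[(E3)] In all but finitely many $\br(a)$-classes, any two elements of the class are joined by a reflexive $a$-skeleton.
\end{itemize}
The last two have uniform versions.
\begin{itemize}[leftmargin=3.5em]
\item[(E2$^*$)] Condition (E2) holds using, for each class, a single reflexive $a$-skeleton.
\item[(E3$^*$)] Condition (E3) holds using a single reflexive $a$-skeleton for all the classes and elements concerned.
\end{itemize}
The finitely many classes omitted in (E3) or (E3$^*$) are called \emph{exceptional}.
\end{definition}

By Remark~\ref{rem:skel}, the skeletons may always be taken over any chosen generating set of $\br(a)$. We can now prove our main result.

\begin{theorem}\label{thm:fre}
Let $M$ be a monoid.
\begin{enumerate}
\item The expansion $\SM$ is finitely right equated if and only if every element of $M$ satisfies \textnormal{(E1)}, \textnormal{(E2)} and \textnormal{(E3$^*$)}.
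\item The expansion $\SF$ is finitely right equated if and only if every element of $M$ satisfies \textnormal{(E1)}, \textnormal{(E2)} and \textnormal{(E3)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be $\SM$ or $\SF$ and fix $a\in M$. By Lemma~\ref{lem:reduce} it is enough to show that $\rho_a$ is finitely generated exactly when $a$ satisfies the stated conditions.

Suppose first that a finite set $Y$ generates $\rho_a$. We write its pairs as $((P,p),(Q,q))$, so that $aP=aQ$ and $ap=aq$. In particular $P$ is empty exactly when $Q$ is. A step using this pair passes from $(P\cup pT,pt)$ to $(Q\cup qT,qt)$.

To prove (E1), call the pair \emph{bad} if $aM\setminus apM$ is infinite. There is a finite $G\subseteq M$ such that
\[aG\setminus apM\neq aP\setminus apM\quad\text{for every bad pair.}\]
Indeed, this is automatic when the right-hand side is infinite, and for the other bad pairs we can make all the left-hand sides larger than the right-hand sides. Let $au=av$ and take a $Y$-sequence from $(G,u)$ to $(G,v)$. At each step $aP\cup apT=aG$, so $aP\setminus apM=aG\setminus apM$. Hence no bad pair is used, and passing to second co-ordinates gives (E1).

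Next choose a finite $D_0\subseteq M$ meeting every non-empty set $P$ occurring in $Y$. Call a class exceptional if it meets $D_0$. If $aU=aV$ and $U$ meets no exceptional class, then no first co-ordinate in a $Y$-sequence from $(U,1)$ to $(V,1)$ meets $D_0$. Such a sequence therefore uses only pairs with $P=Q=\emptyset$. Its second co-ordinates give a reflexive $a$-skeleton $\sigma$, and its first co-ordinates satisfy \eqref{eq:sets}. Taking $U$ and $V$ to be singletons, we obtain (E3) from Lemma~\ref{lem:lift}(1). If $S=\SM$, we may instead take $U$ to be the union of all non-exceptional classes and $V$ to be a transversal of them. Then $\sigma$ joins every element of $U$ to the representative of its class, and $\sigma\sigma^{-1}$ is as required in (E3$^*$).

For (E2), let $C$ be any class, fix $c\in C$ and put $D=(D_0\cap C)\cup\{c\}$. Given $u\in C$, take a $Y$-sequence from $(\{u\},1)$ to $(\{c\},1)$. Consider its longest initial segment using only pairs with $P=Q=\emptyset$, and let this end at $(W,w)$. Then $W\subseteq C$, and either $W=\{c\}$ or $W$ contains the non-empty set $P$ used in the next step. So $W$ meets $D$. The $a$-skeleton given by the segment joins $1$ to $w$, and by Lemma~\ref{lem:lift}(1) it joins $u$ to every element of $W$. This proves (E2).

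Conversely, suppose that $a$ satisfies the conditions. Let $X$ be as in (E1), and take all skeletons over $X$. Let $C_1,\ldots,C_m$ be the exceptional classes, with finite subsets $D_j\subseteq C_j$ as in (E2). Put $E_j=C_j$ if $S=\SM$, and $E_j=D_j$ if $S=\SF$. Choose a finite set $F_0$ containing each $D_j$ and such that $aM\setminus apM\subseteq aF_0$ for all $(p,q)\in X$. Let $\sim$ be the right congruence generated by the finitely many pairs
\[((F,p),(F,q))\quad(F\subseteq F_0,\ (p,q)\in X),\qquad ((\{d\},1),(E_j,1))\quad(1\leq j\leq m,\ d\in D_j).\]
Then $\sim$ is contained in $\rho_a$, and \eqref{eq:move} holds for each $F\subseteq F_0$. We first show that
\begin{equation}\label{eq:first}
(U,u)\sim(V,u)\quad\text{whenever } aU=aV.
\end{equation}
Since we may multiply on the right by $(\emptyset,u)$, it suffices to do this for $u=1$.

Let $x\in C_j$. Some skeleton joins $x$ to an element $d\in D_j$ and joins $1$ to an element $w$. Apply Lemma~\ref{lem:lift}(2) twice, first with $F=\emptyset$ and $H=\{(x,d)\}$, and then with $F=\{d\}$ and $H=\emptyset$. This yields
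\begin{equation}\label{eq:exc}
(\{x\},1)\sim(\{d\},w)\sim(\{d\},1)\sim(E_j,1).
\end{equation}

If $S=\SF$, then $(\{x\},1)\sim(\{y\},1)$ whenever $ax=ay$. This follows from \eqref{eq:exc} in an exceptional class, and from (E3) and Lemma~\ref{lem:lift}(2) in any other. Multiplying on the right by $(W,1)$ shows that $(W,1)\sim(W\cup\{y\},1)$ whenever $ay\in aW$. Adding one element at a time, we get $(U,1)\sim(U\cup V,1)\sim(V,1)$.

If $S=\SM$, then multiplying \eqref{eq:exc} on the right by $(W,1)$ shows that $(W,1)\sim(W\cup C_j,1)$ whenever $W$ meets $C_j$. At most $m$ such moves give $(U,1)\sim(U',1)$, where $U'$ is the union of $U$ and the exceptional classes that it meets. With $\sigma$ as in (E3$^*$), the set $R_\sigma\cap(U'\times M)$ has projections $U'$ and $a^{-1}(aU)$. As $\sigma$ joins $1$ to $1$, Lemma~\ref{lem:lift}(2) gives $(U',1)\sim(a^{-1}(aU),1)$. The same applies to $V$, and \eqref{eq:first} follows.

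It remains to change the second co-ordinate. Let $U$ be admissible, $(p,q)\in X$ and $t\in M$. By the choice of $F_0$, there are $F\subseteq F_0$ and an admissible $T$ with $aU=a(F\cup pT)=a(F\cup qT)$. By \eqref{eq:first} and \eqref{eq:move},
\begin{equation}\label{eq:second}
(U,pt)\sim(F\cup pT,pt)\sim(F\cup qT,qt)\sim(U,qt).
\end{equation}
Since $X$ generates $\br(a)$, we have $(U,u)\sim(U,v)$ whenever $au=av$. Together with \eqref{eq:first}, this shows that $\sim$ is $\rho_a$.
\end{proof}

In $\SZ$ the second co-ordinate belongs to the first, and this forces the skeletons to be stable.

\begin{theorem}\label{thm:sz}
The expansion $\SZ$ is finitely right equated if and only if every $a\in M$ satisfies \textnormal{(E2)} and \textnormal{(E3)} with stable skeletons, together with the following condition.
\begin{itemize}[leftmargin=3.5em]
\item[\textnormal{(E1$'$)}] The universal right congruence on $K_a$ is finitely generated, and a stable $a$-skeleton joins $u$ to $v$ whenever $au=av$ and $aM\setminus auM$ is infinite.
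\end{itemize}
\end{theorem}

\begin{remark}\label{rem:abundant}
Suppose that $\br(a)=\br(e)$ for an idempotent $e$, as happens when $a$ is regular. Then $e\in K_a$, and the stable skeleton $(1,e,e,1)$ joins every pair in $\br(a)$. Also $eK_a=\{e\}$, so $(1,e)$ generates the universal right congruence on $K_a$. Hence $a$ satisfies all the conditions of Definition~\ref{def:E} and Theorem~\ref{thm:sz}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sz}]
Fix $a$ and write $K=K_a$. Note that $kt$ and $t$ lie in the same $\br(a)$-class whenever $k\in K$.

Suppose that $\SZ$ is finitely right equated. If $1\in aM$ then $a$ is regular and Remark~\ref{rem:abundant} applies. Otherwise $\rho_a$ has a finite generating set $Y$. We use the notation of the previous proof, but now let $D_0$ be the union of $\{1\}$ and all the finite sets $P$ occurring in $Y$.

For $k\in K$, all first co-ordinates in a $Y$-sequence from $[\emptyset,k]$ to $[\emptyset,1]$ lie in $K$. So $p,q,t\in K$ at every step, which gives the first part of (E1$'$). Now let $au=av$ with $aM\setminus auM$ infinite. Choose $g$ with $ag\notin auM\cup aD_0$, and take a $Y$-sequence from $[\{g\},u]$ to $[\{g\},v]$. At each step $aP\cup apT=\{a,au,ag\}$. Hence $ap\in aP\subseteq\{a,au\}$ and $ag\in apM$. This forces $ap=a$, so the second co-ordinates give a stable skeleton joining $u$ to $v$.

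Let $u,v$ lie in a class $C\neq K$, and take a $Y$-sequence from $[\{u\},1]$ to $[\{v\},1]$. Its first co-ordinates lie in $K\cup C$. Consider the longest initial segment using only pairs with $P\subseteq K$, and hence $Q\subseteq K$, and let it end at $(W,w)$. On this segment $(P\cup pT)\cap C=p(T\cap C)$ and $(Q\cup qT)\cap C=q(T\cap C)$. By Lemma~\ref{lem:lift}(1), we obtain a stable skeleton joining $1$ to $w$ and $u$ to every element of $W\cap C$. Either the segment is the whole sequence, or $W\cap C$ meets $D_0$. This proves (E3) with stable skeletons, the exceptional classes being those that meet $D_0$. On fixing $v$, it also proves (E2) with stable skeletons for $C$.

For (E2) in the class $K$, let $u_0\in K$ and take a $Y$-sequence from $[\{u_0\},1]$ to $[\emptyset,1]$, with pairs $((P_i,p_i),(Q_i,q_i))$ and multipliers $(T_i,t_i)$. As long as $u_{i-1}\notin D_0$, we can write $u_{i-1}=p_is$ with $s\in T_i$ and put $u_i=q_is$, which lies in the next first co-ordinate. The last first co-ordinate is $\{1\}$, so some $u_i$ lies in $D_0\cap K$. The skeleton $(p_1,q_1,\ldots,p_i,q_i)$ is stable and total, and joins $u_0$ to $u_i$.

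Conversely, assume the conditions. Let $X$ be a finite generating set for the universal right congruence on $K$. By Remark~\ref{rem:skel}, stable skeletons may be taken over $X$. Let $D$ be the union of the finite sets given by (E2) for the exceptional classes. Choose a finite $F_0$ containing $1$, $D$ and the entries of $X$, and such that $aM\setminus adM\subseteq aF_0$ for each $d\in D$ for which this difference is finite. Let $\sim$ be generated by the finitely many pairs $((P,p),(Q,q))\in\rho_a$ with $P,Q\subseteq F_0$.

For $k\in K\cap F_0$ we have $[\{k\},1]\sim[\emptyset,1]$, so $[U\cup\{k\},u]\sim[U,u]$ for all finite $U$ and all $u$. Hence, for $F\subseteq F_0$ and $(p,q)\in X$,
\[[F\cup pT,pt]\sim[F,p][T,t]\sim[F,q][T,t]\sim[F\cup qT,qt].\]
This is \eqref{eq:move}. The proof of \eqref{eq:first} for $\SF$ now applies with square brackets, and gives $[U,u]\sim[V,u]$ whenever $aU=aV$.

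It remains to prove $[U,u]\sim[U,v]$ when $au=av$. For $(p,q)\in X$ we have
\[[U,pt]\sim[pU,pt]\sim[qU,qt]\sim[U,qt],\]
so the claim holds if a stable skeleton joins $u$ to $v$. By (E3), (E2) and (E1$'$) we may therefore assume that $u,v\in D$ and that $aM\setminus auM$ is finite. Choose $F\subseteq F_0$ and a finite $T$ with $aU=a(F\cup uT)$. Then
\[[U,u]\sim[F\cup uT,u]=[F,u][T,1]\sim[F,v][T,1]=[F\cup vT,v]\sim[U,v].\]
So $\sim$ is $\rho_a$, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

Combining Theorems~\ref{thm:fre} and~\ref{thm:sz} with Theorems~\ref{thm:G} and~\ref{thm:rih} and \cite[Theorem 4.6]{GJ}, we obtain the following.

\begin{corollary}\label{cor:wrc}
Let $M$ be a monoid.
\begin{enumerate}
\item $\SM$ is weakly right coherent if and only if $M$ is strongly right ideal Howson and all its elements satisfy \textnormal{(E1)}, \textnormal{(E2)} and \textnormal{(E3$^*$)}.
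\item The same holds for $\SF$, with \textnormal{(E3)} in place of \textnormal{(E3$^*$)}.
\item $\SZ$ is weakly right coherent if and only if incomparable principal right ideals of $M$ have finite intersection and the conditions of Theorem~\ref{thm:sz} hold.
\end{enumerate}
\end{corollary}

A monoid is \emph{equidivisible} if $xa=yb$ implies that, for some $c$, either $y=xc$ and $a=cb$, or $x=yc$ and $b=ca$.

\begin{corollary}\label{cor:canc}
If $M$ is cancellative, then weak right coherence of $\SZ$, weak left coherence of $\SZ$ and equidivisibility of $M$ are equivalent.
\end{corollary}

\begin{proof}
A finite cancellative monoid is a group, so we may assume that $M$ is infinite. All annihilator congruences of $M$ are trivial, so $\SZ$ is finitely left and right equated by Proposition~\ref{prop:fle} and Theorem~\ref{thm:sz}. By cancellation, equidivisibility says that any two principal right ideals which meet are comparable, and it also says the same of principal left ideals. As non-empty right ideals are infinite, Theorem~\ref{thm:rih} settles the right-hand case.

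On the left, if $a=cb$ then $\{(1,c)\}$ is a co-ordinate system for any $(A,a)$ and $(B,b)$, with $t=x$. Conversely, let $X$ be a co-ordinate system for $[\emptyset,a]$ and $[\emptyset,b]$, where $Ma\cap Mb\neq\emptyset$. Then $\bL(a,b)$ is infinite, so contains some $(x,y)\notin X$. Cancellation gives $(x,y)=t(p,q)$ with $(p,q)\in X$ and $t\in\{x,y,xa\}$. Accordingly $a=qb$, or $b=pa$, or $a$ is a unit. So $Ma$ and $Mb$ are comparable.
\end{proof}

We can also locate the sufficient condition of \cite{GJ} exactly. There $M$ is called \emph{strongly finitely right equated} if, for each $a$, a single $a$-skeleton joins every pair in $\br(a)$. Uniformity conditions of this kind also occur in the study of products of principally weakly flat acts \cite{SKE}.

\begin{corollary}
A monoid $M$ is strongly finitely right equated if and only if $\mathcal{S}(M\times\mathbb{Z})$ is finitely right equated.
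\end{corollary}

\begin{proof}
The classes of $\br((a,m))$ are the sets $C\times\{n\}$ with $C$ an $\br(a)$-class. So if $M$ is strongly finitely right equated then so is $M\times\mathbb{Z}$, and hence so is $\mathcal{S}(M\times\mathbb{Z})$ by \cite[Theorem 4.21]{GJ}. Conversely, in (E3$^*$) for $(a,0)$ there is an $n$ for which no $C\times\{n\}$ is exceptional. Projecting the skeleton to $M$ gives an $a$-skeleton joining every pair in $\br(a)$.
\end{proof}

\subsection{Lengths of sequences}\label{sub:length}

We turn to the second part of \cite[Question 4.28]{GJ}.

\begin{theorem}\label{thm:bounded}
Every right annihilator congruence of $\SM$ is boundedly generated if and only if every element of $M$ satisfies \textnormal{(E1)}, \textnormal{(E2$^*$)} and \textnormal{(E3$^*$)}.
\end{theorem}

\begin{proof}
Suppose that $\rho_a$ is boundedly generated. By the proof of Theorem~\ref{thm:fre}, $a$ satisfies (E1) and (E3$^*$), and only finitely many skeletons are needed in (E2). So for each class $C$ there are finitely many pairs $(\sigma_i,d_i)$, with $\sigma_i$ total, such that each $u\in C$ has $(u,d_i)\in R_{\sigma_i}$ for some $i$. Discard any unused pairs, and for each $i$ choose $u_i\in C$ with $(u_i,d_i)\in R_{\sigma_i}$. The skeletons $\sigma_i\sigma_i^{-1}$ are reflexive. Their concatenation is therefore reflexive and joins each $u\in C$ to some $u_i$. This is (E2$^*$).

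Conversely, follow the sufficiency proof of Theorem~\ref{thm:fre} using the sets $D_j$ and skeletons $\tau_j$ given by (E2$^*$). The sequences in \eqref{eq:exc}, and hence those in \eqref{eq:first} and \eqref{eq:second}, then have bounded length. Moreover, any $(u,v)\in\br(a)$ is connected by an $X$-sequence of bounded length. In a non-exceptional class we use (E3$^*$). In $C_j$ we use $\tau_j$, then one of finitely many chosen sequences between elements of $D_j$, and then $\tau_j^{-1}$. So $\rho_a$ is boundedly generated, and Lemma~\ref{lem:reduce} applies.
\end{proof}

Our counterexamples come from one construction. Let $N$ be a regular monoid, and let $K$ be a submonoid whose complement is an ideal or is empty. Form $M(N,K)=N\cup\{a,0\}$, where $0$ is a new zero, $a^2=0$, and for $n\in N$
\[an=na=\begin{cases}a&\text{if }n\in K,\\ 0&\text{otherwise.}\end{cases}\]
This is a monoid $M$ in which every element other than $a$ is regular. By Remark~\ref{rem:abundant}, only $a$ needs attention. The classes of $\br(a)$ are $K$ and $M\setminus K$. So (E3$^*$) holds vacuously, and (E1) says only that $\br(a)$ is finitely generated. Since $M\setminus K$ is an ideal, every total $a$-skeleton is stable.

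\begin{example}\label{ex:comm}
\emph{A commutative monoid $M$ for which $\SM$ is weakly right coherent, but $\br((\emptyset,a))$ is not boundedly generated.} Take $N=K$ to be the infinite cyclic group generated by $g$, and let $M=M(N,K)$. The pairs $(1,g)$ and $(a,0)$ generate $\br(a)$. The total skeleton $(g^n,1)$ joins $g^n$ to $1$, so (E2) holds. The principal right ideals form a chain, and so $\SM$ is weakly right coherent by Corollary~\ref{cor:wrc}. However, if $\sigma$ is stable then $R_\sigma$ restricts to a bijection of $K$. Hence (E2$^*$) fails.
\end{example}

In that example $\br(a)$ is not boundedly generated in $M$ either. The expansion can also destroy a bound that is present in $M$.

\begin{example}\label{ex:rees}
\emph{A monoid $M$ whose right annihilator congruences are finitely generated with sequences of length at most two, and for which $\SM$ is weakly right coherent but $\br((\emptyset,a))$ is not boundedly generated.} Let $Z=\{0,1\}\times\mathbb{Z}\times\{0,1\}$ be the Rees matrix semigroup with product
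\[(i,m,\lambda)(j,n,\mu)=(i,m+\lambda j+n,\mu).\]
Let $K=\{1,e_0,e_1\}$ with $e_\lambda e_\mu=e_\mu$. Let $N=K\cup Z$, where $e_\lambda$ multiplies elements of $Z$ on either side as $(0,0,\lambda)$ does. Since $e_\lambda\mapsto(0,0,\lambda)$ is a morphism, $N$ is a monoid, and it is regular. Put $M=M(N,K)$.

The congruence $\br(a)$ is generated by $K\times K$ and the pairs $(c,0)$ with $c\in\{a,(0,0,0),(1,0,0)\}$, using sequences of length at most two. The same bound holds for the regular elements, by Remark~\ref{rem:abundant}. The reflexive skeleton $(1,e_\lambda,e_\lambda,1)$ joins $(1,n,\mu)$ and $(0,n+\lambda,\mu)$ in either direction. So every element of $Z$ is joined to some $(0,0,\mu)$ by a reflexive $a$-skeleton, and (E2) holds. Incomparable principal right ideals of $M$ meet in $\{0\}$, so $\SM$ is weakly right coherent. On the other hand, a stable skeleton with $\ell$ pairs changes the middle co-ordinate of an element of $Z$ by at most $\ell$. Hence (E2$^*$) fails.
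\end{example}

\begin{example}\label{ex:indep}
None of the three conditions in Theorem~\ref{thm:fre}(1) follows from the other two, even when $M$ is finitely right equated and the other two hold for all its elements.

(1) Let $M=\{x^n:n\geq0\}\cup\{b,c\}$, where $x$ has infinite order, $b$ and $c$ are left zeros, and $xb=xc=c$. The non-idempotent elements are $a=x^n$ with $n\geq1$. The only non-trivial $\br(a)$-class is $\{b,c\}$, so $\br(a)$ is finitely generated and (E2) and (E3$^*$) hold. Any generating set contains $(b,c)$, and $aM\setminus abM$ is infinite. So (E1) fails.

(2) Let $N$ be an infinite group $G$ with a new identity adjoined, and let $M=M(N,\{1\})$. For any $g\in G$ the pairs $(g,0)$ and $(a,0)$ generate $\br(a)$, so (E1) and (E3$^*$) hold. A stable skeleton joins each element only to itself, so (E2) fails.

(3) Let $M=\langle e,f,z\mid e^2=e,\ f^2=f,\ ze=zf=z\rangle$, and let $N$ be the submonoid generated by $e$ and $f$. The normal forms are $wz^i$, with $w$ an alternating word in $e,f$. For such a word, $\br(w)$ is $\br(1)$, $\br(e)$ or $\br(f)$, and Remark~\ref{rem:abundant} applies. For $a=wz^i$ with $i\geq1$, the classes of $\br(a)$ are the sets $Nz^j$. The pairs $(1,e)$ and $(1,f)$ generate both $\br(a)$ and the universal right congruence on $K_a=N$. Any two elements of a class are joined by a concatenation of the stable reflexive skeletons $(1,e,e,1)$ and $(1,f,f,1)$. So (E1) and (E1$'$) hold, as do (E2) and (E3) with stable skeletons.

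However, there are infinitely many classes, all infinite, and each step over these generators changes the length of a normal form by at most one. So (E3$^*$) fails. As $uM$ consists of the normal forms with prefix $u$, principal right ideals are comparable or disjoint. Thus $\SF$ and $\SZ$ are weakly right coherent, whereas $\SM$ is not.
\end{example}

Propositions~\ref{prop:lih} and~\ref{prop:fle} together characterise weak left coherence of $\SZ$. Unlike Theorem~\ref{thm:wlc} and Corollary~\ref{cor:wrc}, they impose a condition for each choice of finite subsets of $M$. We have removed this dependence only for cancellative monoids, in Corollary~\ref{cor:canc}.

\begin{question}
Can the dependence on finite subsets be removed from the criterion for weak left coherence of $\SZ$ for arbitrary $M$? What are the analogues of our results for the prefix expansion?
\end{question}

\end{document}
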